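\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\spec}{\operatorname{spec}}

\title{Strong Diamagnetism and Magnetic Mass Enhancement\\ for the Fr\"ohlich Polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Fr\"ohlich polaron in $\R^3$ in a constant magnetic field of strength $B\ge0$, at arbitrary coupling and without ultraviolet cutoff. We prove that its ground state energy is strictly increasing in $B$ and concave in $B^2$. This remains true in the presence of a quantum well and Coulomb centers. We also show that the effective mass along the field and the binding energy to a Coulomb center are never smaller than at zero field. The proofs use an expansion of the oscillatory path integral into positive terms, together with a correlation inequality for the stochastic area.
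\end{abstract}

\tableofcontents

\section{Introduction}
We consider the Fr\"ohlich Hamiltonian in a constant magnetic field,
\begin{equation}\label{H}
H=D^2+V(x)+N-\sqrt\alpha\,\varphi(v_x),\qquad D=-i\nabla-(0,Bx_1,0),\qquad v_x(k)=\frac{e^{-ik\cdot x}}{\sqrt2\,\pi|k|}.
\end{equation}
It acts on $L^2(\R^3)\otimes\cF$, where $\cF$ is the bosonic Fock space over $L^2(\R^3)$ with vacuum $\Omega$ and number operator $N$, and $\varphi(f)=a(f)+a^*(f)$. This operator models an electron coupled to the optical phonons of a polar crystal \cite{Fr}. Here $\alpha\ge0$ is the coupling constant, $B\ge0$ is the strength of a field pointing along $e_3$, and $V$ is an external potential. Since $v_x\notin L^2$, we define \eqref{H} as a quadratic form, see Appendix A. The ground state energy is
\[
E_V(\alpha,B):=\inf\spec H .
\]

We are interested in the dependence on $B$ at fixed $\alpha$. The diamagnetic inequality \cite{S76} gives $E_V(\alpha,B)\ge E_V(\alpha,0)$, but it does not compare two nonzero fields. Our first question is whether the energy increases with $B$ on the whole half-line, a property known as \emph{strong diamagnetism}. Two related questions are whether the field makes the polaron heavier, and whether it binds the polaron more firmly to a Coulomb center.

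Without phonons, strong diamagnetism fails for general potentials and domains \cite{Er,FPS}. For the Neumann Laplacian it holds at large fields \cite{FH}, and for the disk it was recently proved at all fields \cite{LS}. It also holds under certain reality or translation invariance assumptions \cite{LRW}. For hydrogen, Avron, Herbst and Simon \cite{AHS3} proved that the ground state has zero angular momentum and that the binding energy increases with $B$. Zero angular momentum turns the field into a harmonic potential, which makes the energy monotone. This reduction is not available for \eqref{H}, because the electron exchanges angular momentum with the phonons.

Without a field, much is known about the polaron at every coupling. Mukherjee and Varadhan \cite{MV} represented its path measure as a mixture of Gaussian measures. Starting from this representation, Polzer \cite{P} proved that the energy--momentum relation is nondecreasing and concave in the squared momentum. Bazaes, Mukherjee, Sellke and Varadhan \cite{BMSV} proved an FKG inequality for the mixing measure and deduced that the effective mass increases with $\alpha$.

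With both phonons and a field, the weight in the path integral is complex. Peeters and Devreese \cite{PD} computed the energy for all parameters by Feynman's approximation. However, Larsen \cite{La} found that in two dimensions this method can give less than the exact energy, so it does not in general provide a bound. Gerlach and L\"owen \cite{GL1,GL2} proved analyticity in $\alpha$ and $B$. The limits $B\to\infty$ and $\alpha\to\infty$ were determined in \cite{FG,Gh} and \cite{GW}, respectively. For recent work on the magnetic Pekar functional, in which the phonons are classical, see \cite{GWY,WZ}. To our knowledge, none of the three questions above has been answered for \eqref{H} at general $\alpha$ and $B$.

We answer the first question completely, and the other two by a comparison with zero field.

\subsection{Main results}
We allow external potentials of the form
\begin{equation}\label{V}
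V(x)=U(x_1,x_3)-\sum_{j=1}^J\frac{Z_j}{|x-R_j|},\qquad U\in L^\infty(\R^2,\R),\quad Z_j\ge0,\quad R_j\cdot e_2=0 .
\end{equation}
Up to a translation and a rotation about $e_3$, this class contains $V=0$, one or two Coulomb centers in any position, and a planar well of finite depth and any tilt together with one center.

\begin{thm}\label{T1}
Let $V$ satisfy \eqref{V} and let $\alpha\ge0$. Then $B\mapsto E_V(\alpha,B)$ is strictly increasing on $[0,\infty)$, and it is concave as a function of $B^2$. Its one-sided derivatives are strictly positive at every $B>0$.
\end{thm}

If $V=0$, the total momentum along the field is conserved. Put $P_f=\int k_3\,a^*(k)a(k)\,dk$. After conjugation by $e^{ix_3P_f}$ and a Fourier transform in $x_3$, $H$ is the direct integral over $P\in\R$ of
\begin{equation}\label{HP}
H(P)=D_1^2+D_2^2+(P-P_f)^2+N-\sqrt\alpha\,\varphi(v_{(x_1,x_2,0)})\quad\text{on }L^2(\R^2)\otimes\cF .
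\end{equation}
We write $\cE(\alpha,B,P):=\inf\spec H(P)$.

\begin{thm}\label{T2}
Let $\alpha>0$.
\begin{enumerate}
\item $\cE(\alpha,B,P)$ is even in $P$. As a function of $(B^2,P^2)\in[0,\infty)^2$, it is concave and nondecreasing in each variable. The inverse effective mass
\begin{equation}\label{mass}
\frac1{m(\alpha,B)}:=\lim_{P\to0}\frac{\cE(\alpha,B,P)-\cE(\alpha,B,0)}{P^2}
\end{equation}
exists and lies in $[0,1]$.
\item For all $B\ge0$ and $P\in\R$,
\begin{equation}\label{flat}
\cE(\alpha,B,P)-\cE(\alpha,B,0)\le\cE(\alpha,0,P)-\cE(\alpha,0,0).
\end{equation}
In particular, $m(\alpha,B)\ge m(\alpha,0)$.
\end{enumerate}
\end{thm}

The usual energy--momentum relation at zero field is radial and nondecreasing \cite[Theorem 1]{P}. It therefore coincides with $\cE(\alpha,0,\cdot)$, and $m(\alpha,0)$ is the usual effective mass in units of the bare mass.

For $V=-Z/|x|$ we write $E(\alpha,Z,B)$ for the ground state energy. The diamagnetic shift and the binding energy are
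\[
\delta(\alpha,Z,B):=E(\alpha,Z,B)-E(\alpha,Z,0),\qquad
E_{\rm bind}(\alpha,Z,B):=E(\alpha,0,B)-E(\alpha,Z,B).
\]

\begin{thm}\label{T3}
For every $B\ge0$, the shift $\delta(\alpha,Z,B)$ is nonincreasing in $\alpha\ge0$ and in $Z\ge0$. Consequently,
\begin{equation}\label{bind}
E_{\rm bind}(\alpha,Z,B)\ge E_{\rm bind}(\alpha,Z,0),\qquad
0\le\delta(\alpha,Z,B)\le\min\{B,\,2B^2/Z^2\}.
\end{equation}
\end{thm}

We make three comments. First, no parameter is assumed small or large, and the existence of a ground state is never used. Second, for $\alpha=0$ the binding inequality in \eqref{bind} is Lieb's bound $\delta(0,Z,B)\le B$, see \cite{AHS1}. For $\alpha>0$ the bound $\delta\le B$ is not enough, because the ionization threshold moves only by $\delta(\alpha,0,B)\le B$. Third, Theorem \ref{T2} (2) and Theorem \ref{T3} compare a given field with zero field. We do not prove that the mass or the binding energy is monotone between two nonzero fields, nor that these inequalities are strict.

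\subsection{Proof strategy}
After an ultraviolet cutoff, each energy is studied through an expectation of the form
\begin{equation}\label{amp}
\EE\big[e^{-iBS+iPX^3_t+\cW}\big],\qquad S=\int_0^tX^1_s\,dX^2_s,
\end{equation}
where $X=(X^1,X^2,X^3)$ is a Gaussian path and $\cW$ is the attractive interaction. The argument has three steps.

In the first step, we remove the oscillation. As in \cite{MV}, we write the Coulomb kernel as a superposition of Gaussians and expand $e^{\cW}$. Each term is a Gaussian measure in which certain points of the path are joined by springs. The three coordinates remain independent, and $S$ is linear in $X^2$. Integrating out $X^2$ thus replaces $e^{-iBS}$ by $e^{-B^2a}$ with $a\ge0$. For potentials independent of $x_2$, this classical device was used in \cite{LRW}. Hence \eqref{amp} is a Laplace transform in $(B^2,P^2)$, which extends the observation of \cite{P} on $P^2$.

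In the second step, we show that the Gaussian average of $e^{-iBS}$ increases whenever a spring is added. The same is true of the average of $e^{iPX^3_t}$. At zero field the springs are positively correlated, as in \cite{BMSV}. Together these facts give the correlation inequality of Theorem \ref{corr}.

In the third step, we prove that the large-time behavior of \eqref{amp} determines the bottom of the spectrum. The usual positivity in position space is destroyed by the field, and in momentum space \cite{Mi} the field again produces terms of indefinite sign. We recover positivity in a mixed representation, with position in the direction $e_1$ and momentum in the direction $e_2$.

Section 2 contains the first two steps, in finite dimensions, and Section 3 contains the third. Theorem \ref{T1} is proved in Section 4, and Theorems \ref{T2} and \ref{T3} in Section 5. Appendix A removes the cutoff.

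\section{Gaussian Mixtures and a Correlation Inequality}
In this section $X^1,X^2,X^3$ are independent centered Gaussian vectors in $\R^L$, with possibly singular covariances $C_1,C_2,C_3$. We fix a real $L\times L$ matrix $M$, a vector $\eta\in\R^L$, and a finite family $(\ell_e)_{e\in\Gamma}$ in $\R^L$. For weights $w\in[0,\infty)^\Gamma$ we set
\begin{equation}\label{fin}
S=\langle X^1,MX^2\rangle,\qquad Y=\langle\eta,X^3\rangle,\qquad
\cW_w=\sum_{e\in\Gamma}w_e\exp\Big(-\frac12\sum_{j=1}^3\langle\ell_e,X^j\rangle^2\Big),
\end{equation}
and
\[
\Xi(w,B,P):=\EE\big[e^{-iBS+iPY+\cW_w}\big].
\]
Our aim is the following inequality.

\begin{thm}\label{corr}
If $0\le w_e\le w'_e$ for all $e\in\Gamma$, then for all $B,P\in\R$ the four factors below are positive, and
\begin{equation}\label{corrineq}
\Xi(w',B,P)\,\Xi(w,0,0)\ge\Xi(w,B,0)\,\Xi(w',0,P).
\end{equation}
\end{thm}

\subsection{A positive expansion}
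We order $\N_0^\Gamma$ coordinatewise. For $n\in\N_0^\Gamma$ define
\[
Q(n)=\sum_en_e\,\ell_e\ell_e^{T},\qquad \pi_w(n)=\prod_e\frac{w_e^{n_e}}{n_e!},\qquad
d_j(n)=\EE\,e^{-\frac12\langle X^j,Q(n)X^j\rangle}.
\]
Write $X^j=C_j^{1/2}\zeta$ with $\zeta$ a standard Gaussian vector. We see that the law of $X^j$, reweighted by $e^{-\frac12\langle X^j,Q(n)X^j\rangle}/d_j(n)$, is centered Gaussian with covariance
\begin{equation}\label{cov}
C_j(n)=C_j^{1/2}\big(1+C_j^{1/2}Q(n)C_j^{1/2}\big)^{-1}C_j^{1/2}.
\end{equation}
This matrix is nonincreasing in $n$ in the sense of quadratic forms.

Let $\zeta^1,\zeta^2$ be independent centered Gaussian vectors with covariances $K_1,K_2$. Integrating out one of them, and then instead the other, gives
\begin{equation}\label{Phi}
\begin{split}
\Phi_B(K_1,K_2):=\EE\,e^{-iB\langle\zeta^1,M\zeta^2\rangle}
&=\EE\exp\Big(-\frac{B^2}2\langle M^T\zeta^1,K_2M^T\zeta^1\rangle\Big)\\
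&=\EE\exp\Big(-\frac{B^2}2\langle M\zeta^2,K_1M\zeta^2\rangle\Big).
\end{split}
\end{equation}
We put
\[
d=d_1d_2d_3,\qquad r_B(n)=\Phi_B\big(C_1(n),C_2(n)\big),\qquad
g_P(n)=\exp\Big(-\frac{P^2}2\langle\eta,C_3(n)\eta\rangle\Big).
\]
Expanding $e^{\cW_w}$ in its uniformly convergent power series, we obtain
\begin{equation}\label{exp}
\Xi(w,B,P)=\sum_{n\in\N_0^\Gamma}\pi_w(n)\,d(n)\,r_B(n)\,g_P(n).
\end{equation}

\begin{lem}\label{mono}
The functions $r_B$ and $g_P$ take values in $(0,1]$ and are nondecreasing in $n$. For each $k\in\N_0^\Gamma$, the same holds for $n\mapsto d(n+k)/d(n)$. Moreover,
\begin{equation}\label{lattice}
d(n\vee n')\,d(n\wedge n')\ge d(n)\,d(n').
\end{equation}
\end{lem}

\begin{proof}
The first line of \eqref{Phi} shows that $\Phi_B$ takes values in $(0,1]$ and is nonincreasing in $K_2$. The second line shows that it is nonincreasing in $K_1$. The claims on $r_B$ and $g_P$ now follow from \eqref{cov}.

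Let $1_e$ be the unit vector with index $e$. A one-dimensional Gaussian integral gives
\[
\frac{d(n+1_e)}{d(n)}=\prod_{j=1}^3\big(1+\langle\ell_e,C_j(n)\ell_e\rangle\big)^{-1/2},
\]
which lies in $(0,1]$ and is nondecreasing in $n$. The ratio $d(n+k)/d(n)$ is a product of translates of such factors, so it has the same properties. Finally, take $k=n-n\wedge n'$ and compare this ratio at the points $n\wedge n'\le n'$. This gives \eqref{lattice}.
\end{proof}

\begin{lem}\label{laplace}
\begin{enumerate}
\item There is a finite positive measure $\sigma$ on $[0,\infty)\times[0,\frac12\EE Y^2]$, independent of $B$ and $P$, such that
\[
\Xi(w,B,P)=\int e^{-B^2a-P^2c}\,d\sigma(a,c).
\]
\item Let $F$ and $(u_e)_{e\in\Gamma}$ be bounded nonnegative Borel functions of $(X^1,X^3)$. There is a finite positive measure $\sigma$ on $[0,\infty)$, independent of $B$, such that
\[
\EE\Big[e^{-iBS}F\exp\Big(\sum_eu_e\,e^{-\frac12\langle\ell_e,X^2\rangle^2}\Big)\Big]=\int e^{-B^2a}\,d\sigma(a).
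\]
\end{enumerate}
\end{lem}

\begin{proof}
For (1), insert the first line of \eqref{Phi} into \eqref{exp}, and note that $\langle\eta,C_3(n)\eta\rangle\le\EE Y^2$. For (2), expand the exponential and integrate over $X^2$ with $(X^1,X^3)$ fixed. The left-hand side becomes
\[
\sum_nd_2(n)\,\EE\Big[F\,\pi_u(n)\exp\Big(-\frac{B^2}2\langle M^TX^1,C_2(n)M^TX^1\rangle\Big)\Big],
\]
which has the required form. In both cases the total mass of $\sigma$ is the value at $B=P=0$, which is finite.
\end{proof}

\subsection{Proof of Theorem \ref{corr}}
We use the FKG inequality \cite{FKG} in the following form. Suppose that $\mu>0$ on a finite distributive lattice and that $\mu(n\vee n')\mu(n\wedge n')\ge\mu(n)\mu(n')$. Then all nondecreasing functions $f,h$ satisfy
\begin{equation}\label{FKG}
\Big(\sum\mu fh\Big)\Big(\sum\mu\Big)\ge\Big(\sum\mu f\Big)\Big(\sum\mu h\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{corr}]
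Positivity follows from \eqref{exp}. Set
\[
\mu(n)=\pi_w(n)\,d(n),\qquad h(n)=\sum_k\pi_{w'-w}(k)\,\frac{d(n+k)}{d(n)}\,g_P(n+k).
\]
By Lemma \ref{mono}, $h$ is bounded and nondecreasing. We expand both factors of $e^{\cW_{w'}}=e^{\cW_w}e^{\cW_{w'-w}}$ and use $r_B(n+k)\ge r_B(n)$ to get
\begin{equation}\label{low}
\Xi(w',B,P)=\sum_{n,k}\pi_w(n)\,\pi_{w'-w}(k)\,(d\,r_B\,g_P)(n+k)\ge\sum_n\mu(n)\,r_B(n)\,h(n).
\end{equation}
The same expansion also gives
\begin{equation}\label{three}
\sum\mu=\Xi(w,0,0),\qquad\sum\mu\,r_B=\Xi(w,B,0),\qquad\sum\mu\,h=\Xi(w',0,P).
\end{equation}

The support of $\mu$ consists of those $n$ with $n_e=0$ whenever $w_e=0$. On this lattice $\mu$ satisfies the hypothesis of \eqref{FKG}, by \eqref{lattice} and because $\pi_w$ is a product over $e$. We apply \eqref{FKG} with $f=r_B$ on the finite sublattice $\{\max_en_e\le R\}$ and let $R\to\infty$. The limit is justified because $\mu$ is summable and $r_B,h$ are bounded. Together with \eqref{low} and \eqref{three}, this proves \eqref{corrineq}.
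\end{proof}

\begin{rem}
The FKG inequality is applied only to the weights at zero field. To compare two nonzero fields in the same way, one would need positive correlations for the weights $\pi_w\,d\,r_B$. We have not established this.
\end{rem}

\section{Large-Time Behavior of Vacuum Amplitudes}
This section connects Section 2 with the spectrum of the Hamiltonian. For $\eps>0$ let $v^\eps_x=e^{-\eps|k|^2/2}v_x\in L^2(\R^3)$. From $e^{-\eps|k|^2}|k|^{-2}=\int_\eps^\infty e^{-s|k|^2}ds$ we obtain
\begin{equation}\label{W}
\langle v_x^\eps,v_y^\eps\rangle=W_\eps(x-y),\qquad
W_\eps(x):=\frac2{\sqrt\pi}\int_0^{1/(2\sqrt\eps)}e^{-\rho^2|x|^2}\,d\rho .
\end{equation}
We define $H_\eps$ and $H_\eps(P)$ by replacing $v_x$ with $v_x^\eps$ in \eqref{H} and \eqref{HP}, and $|x-R_j|^{-1}$ with $W_\eps(x-R_j)$ in \eqref{V}. Let $\Psi_0=e^{-|x|^2}\otimes\Omega$, where $x\in\R^3$ for $H_\eps$ and $x\in\R^2$ for $H_\eps(P)$. The vacuum amplitudes are
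\[
G_t=\langle\Psi_0,e^{-tH_\eps}\Psi_0\rangle,\qquad
\cG_t=\langle\Psi_0,e^{-tH_\eps(P)}\Psi_0\rangle .
\]
Both are positive by the spectral theorem.

\begin{thm}\label{detect}
Let $\alpha>0$, $\eps>0$, $B\ge0$ and $P\in\R$, and let $V$ satisfy \eqref{V}. Then
\[
\inf\spec H_\eps=-\lim_{t\to\infty}\frac1t\log G_t,\qquad
\inf\spec H_\eps(P)=-\lim_{t\to\infty}\frac1t\log\cG_t .
\]
\end{thm}

We first record the path integrals for these amplitudes, and then prove the theorem.

\subsection{Path integrals and their discretization}
Let $\gamma_y$ be the law on $C([0,t],\R)$ of the Brownian motion with generator $d^2/dy^2$ started at $y$. Let $\gamma$ be the probability measure proportional to
\[
e^{-\omega(0)^2-\omega(t)^2}\int_\R\gamma_y(d\omega)\,dy .
\]
Both $\gamma$ and $\gamma_0$ are centered Gaussian measures. For a path $X=(X^1,X^2,X^3)$ put
\begin{equation}\label{action}
S=\int_0^tX^1_s\,dX^2_s,\qquad
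\cW=\frac\alpha2\int_0^t\!\!\int_0^te^{-|s-s'|}W_\eps(X_s-X_{s'})\,ds\,ds'+\sum_jZ_j\int_0^tW_\eps(X_s-R_j)\,ds .
\end{equation}

\begin{lem}\label{path}
There are constants $c_t,c_t'>0$, depending only on $t$, such that
\begin{align}
G_t&=c_t\,\EE\Big[e^{-iBS+\cW}\,e^{-\int_0^tU(X^1_s,X^3_s)\,ds}\Big],& X&\sim\gamma\otimes\gamma\otimes\gamma,\label{G1}\\
\cG_t&=c_t'\,\EE\big[e^{-iBS+iPX^3_t+\cW}\big],& X&\sim\gamma\otimes\gamma\otimes\gamma_0 .\label{G2}
\end{align}
In \eqref{G2} all $Z_j$ vanish.
\end{lem}

\begin{proof}
This is Feynman's formula \cite{Fe,GL2}, and we recall its derivation. Expand $e^{-tH_\eps}\Psi_0$ in the Dyson series in $\sqrt\alpha$. It converges because $\varphi(v^\eps_x)(N+1)^{-1/2}$ is bounded, so that the term of order $n$ has norm at most $C_t^n\sqrt{n!}/n!$. The Feynman--Kac--It\^o formula \cite[Section 15]{S79} expresses the electron semigroups as a Brownian expectation with the phase $e^{-iBS}$. By Wick's theorem, the phonon expectation is a sum over pairings. By \eqref{W}, a pair of times $s,s'$ contributes $\alpha e^{-|s-s'|}W_\eps(X_s-X_{s'})$. Summing over all orders gives the exponential of the double integral in \eqref{action}. This proves \eqref{G1}.

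Now take $V=0$ and apply the same computation to $e^{-x_1^2-x_2^2}\chi(x_3)\otimes\Omega$ with $\chi\in L^2(\R)$. By the fiber decomposition, the matrix element is $\int|\hat\chi(P)|^2\cG_t\,dP$. In the path integral, $S$ and $\cW$ are invariant under translations of $X^3$, and
\[
\int\overline{\chi(y)}\,\chi(y+z)\,dy=\int|\hat\chi(P)|^2e^{iPz}\,dP .
\]
Since $\chi$ is arbitrary, \eqref{G2} holds for almost every $P$. Both sides are continuous in $P$, the left one by the Dyson series. Hence it holds for all $P$.
\end{proof}

To pass to finite dimensions, let $s_i=it/K$ for $0\le i\le K$, and set
\[
S_K=\sum_{i<K}X^1_{s_i}\big(X^2_{s_{i+1}}-X^2_{s_i}\big).
\]
Insert \eqref{W} into \eqref{action}. Let $\cW_K$ be the result of replacing the integrals over $s$, $s'$ and $\rho$ by Riemann sums with $K$ equal steps. Then $S_K\to S$ in probability, and $\cW_K\to\cW$ on every continuous path. Also $0\le\cW_K\le C$ uniformly in $K$. By bounded convergence,
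\begin{equation}\label{disc}
\text{\eqref{G1} and \eqref{G2} are the limits of the same expressions with $(S_K,\cW_K)$ in place of $(S,\cW)$.}
\end{equation}

The vectors $(X^j_{s_i})_{i=0}^K$, $j=1,2,3$, are independent centered Gaussian vectors, and $S_K$ is bilinear in the first two. Suppose that $V=-Z/|x|$ with $Z\ge0$. Then $\cW_K$ has the form $\cW_w$ of \eqref{fin}, with linear functionals
\[
\langle\ell_e,\omega\rangle=\sqrt2\,\rho\,(\omega_{s_i}-\omega_{s_{i'}})\qquad\text{or}\qquad
\langle\ell_e,\omega\rangle=\sqrt2\,\rho\,\omega_{s_i}.
\]
These functionals do not depend on $\alpha$ or $Z$. The corresponding weights $w_e$ are nonnegative multiples of $\alpha$ and $Z$, respectively.

\subsection{Proof of Theorem \ref{detect}}
\begin{proof}
We treat $H_\eps$ in three steps and indicate the changes for $H_\eps(P)$.

\smallskip\noindent\textbf{Step 1. The mixed representation.}
Take the Fourier transform in the electron variable $x_2$, with dual variable $\xi$. For each phonon take the inverse Fourier transform in $k_1$ and $k_3$, with dual variables $y_1$ and $y_3$. Positivity now refers to functions of $(x_1,\xi,x_3)$ and of the phonon variables $z=(y_1,k_2,y_3)$. The vacuum component of $\Psi_0$ is strictly positive. We write $H_\eps=H_0-\cI$, where
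\begin{align*}
H_0&=-\partial_1^2-\partial_3^2+(\xi-Bx_1)^2+N+\|U\|_\infty,\\
\cI&=\big(\|U\|_\infty-U\big)+\sum_jZ_jW_\eps(x-R_j)+\sqrt\alpha\,\varphi(v_x^\eps).
\end{align*}
The semigroup $e^{-sH_0}$ preserves the phonon number. With the other variables fixed, it acts in $(x_1,x_3)$ by a strictly positive kernel.

We claim that $\cI$ preserves positivity. This is clear for its first term. Since $R_j\cdot e_2=0$, formula \eqref{W} shows that $W_\eps(x-R_j)$ acts by convolution in $\xi$ with a positive function. For the last term, note that
\begin{equation}\label{vmix}
v^\eps_0(k)=\frac1{\sqrt2\,\pi^{3/2}}\int_0^\infty s^{-1/2}e^{-(s+\eps/2)|k|^2}\,ds .
\end{equation}
Hence the partial inverse transform $\tilde v$ of $v_0^\eps$ is strictly positive almost everywhere. The $n$-phonon component of $a^*(v_x^\eps)\Psi$ is
\[
\frac1{\sqrt n}\sum_{l=1}^n\tilde v(y_{l,1}-x_1,\,k_{l,2},\,y_{l,3}-x_3)\,
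\Psi_{n-1}(x_1,\xi+k_{l,2},x_3;z_1,\dots,\widehat{z_l},\dots,z_n).
\]
Thus $a^*(v_x^\eps)$ and its adjoint preserve positivity, and the claim follows. Moreover, this component is strictly positive almost everywhere if $\Psi_{n-1}$ is.

For $H_\eps(P)$ we transform only $x_2$ and $k_1$, and take
\[
H_0=-\partial_1^2+(\xi-Bx_1)^2+(P-P_f)^2+N,\qquad \cI=\sqrt\alpha\,\varphi(v^\eps_{(x_1,x_2,0)}).
\]
Here $P_f$ is a multiplication operator. By \eqref{vmix}, the transform of $v_0^\eps$ in $k_1$ alone is again strictly positive. So the properties just proved remain valid, and the rest of the proof is identical.

\smallskip\noindent\textbf{Step 2. Positivity of the semigroup.}
The operator $\cI(N+1)^{-1/2}$ is bounded, and $\cI$ changes the phonon number by at most one. Therefore, for every $\Psi$ with finitely many phonons, iteration of Duhamel's formula gives the convergent series
\[
e^{-tH_\eps}\Psi=\sum_{n\ge0}\int_{\substack{\tau_0+\dots+\tau_n=t\\ \tau_0,\dots,\tau_n\ge0}}
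e^{-\tau_0H_0}\,\cI\,e^{-\tau_1H_0}\cdots\cI\,e^{-\tau_nH_0}\Psi\;d\tau_1\cdots d\tau_n .
\]
Every term is nonnegative if $\Psi\ge0$. By density, $e^{-tH_\eps}$ preserves positivity.

Let $\Theta=e^{-H_\eps}\Psi_0$. Its $n$-phonon component is bounded below by the term of order $n$ in which each $\cI$ is replaced by $\sqrt\alpha\,a^*(v_x^\eps)$. By Step 1 and $\alpha>0$, this term is strictly positive almost everywhere. Hence $\Theta>0$ almost everywhere in every sector.

\smallskip\noindent\textbf{Step 3. The bottom of the spectrum.}
By the spectral theorem, $\lambda=-\lim_{t\to\infty}t^{-1}\log G_t$ exists. It is the bottom of the support of the spectral measure of $\Psi_0$, so $\lambda\ge\inf\spec H_\eps$.

Suppose that $|\Psi|\le C\Theta$ pointwise for some constant $C$. Step 2 gives
\[
\langle\Psi,e^{-tH_\eps}\Psi\rangle\le\big\langle|\Psi|,e^{-tH_\eps}|\Psi|\big\rangle\le C^2G_{t+2}.
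\]
Thus the spectral measure of $\Psi$ is supported in $[\lambda,\infty)$. Such vectors are dense, because $\Theta>0$ implies $\Psi1_{\{|\Psi|\le C\Theta\}}\to\Psi$ as $C\to\infty$ for every $\Psi$. We conclude that $H_\eps\ge\lambda$.
\end{proof}

\section{Strong Diamagnetism}
We now combine Lemma \ref{laplace} with Theorem \ref{detect}.

\begin{proof}[Proof of Theorem \ref{T1}]
Assume first that $\alpha>0$, and fix $\eps,t>0$. Consider the discretized form of \eqref{G1}. Since $R_j\cdot e_2=0$, each Gaussian in $\cW_K$ is a bounded nonnegative function of the grid values of $(X^1,X^3)$, multiplied by a factor $e^{-\frac12\langle\ell_e,X^2\rangle^2}$. The path $X^2$ is independent of $(X^1,X^3)$. We may therefore replace $e^{-\int U}$ by its conditional expectation $F$ given the grid values of $(X^1,X^3)$, which is bounded and positive.

By Lemma \ref{laplace} (2), the discretized amplitude is the Laplace transform of a positive measure in the variable $b=B^2$. It is thus nonincreasing in $b$, and log-convex by H\"older's inequality. By \eqref{disc}, $G_t$ has the same two properties. Theorem \ref{detect} then shows that $\inf\spec H_\eps$ is nondecreasing and concave in $b$. By Lemma \ref{cut} we may let $\eps\to0$, and then also $\alpha\to0$. Hence
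\[
f(b):=E_V(\alpha,\sqrt b)
\]
is nondecreasing and concave on $[0,\infty)$ for every $\alpha\ge0$.

Lemma \ref{cut} also gives $f(b)\ge\frac12\sqrt b-C$. For each $b>0$ there is therefore some $b'>b$ with $f(b')>f(b)$. By concavity,
\[
f'_-(b)\ge f'_+(b)\ge\frac{f(b')-f(b)}{b'-b}>0 .
\]
This proves that the one-sided derivatives are positive and that $f$ is strictly increasing.
\end{proof}

\section{Enhancement of Mass and Binding}
The remaining two theorems follow from two special cases of Theorem \ref{corr}.

\subsection{Proof of Theorem \ref{T2}}
\begin{proof}
Fix $\alpha,\eps,t>0$ and write $\cG_t=\cG_t(B,P)$. The discretized form of \eqref{G2} equals $c_t'\,\Xi(w,B,P)$, with $Y=X^3_t$ and $\EE Y^2=2t$.

\smallskip\noindent\textbf{1.}
By Lemma \ref{laplace} (1) and \eqref{disc}, $\cG_t$ is even in $P$. As a function of $(B^2,P^2)$, it is log-convex and nonincreasing in each variable. The bound on the support of $\sigma$ also gives
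\[
\cG_t(B,P)\ge e^{-tP^2}\cG_t(B,0).
\]
We apply $-t^{-1}\log$, let $t\to\infty$ by Theorem \ref{detect}, and let $\eps\to0$ by Lemma \ref{cut}. This yields the evenness, concavity and monotonicity of $\cE$, together with
\[
0\le\cE(\alpha,B,P)-\cE(\alpha,B,0)\le P^2 .
\]
By concavity, the quotient in \eqref{mass} is a nonincreasing function of $P^2$. Its limit thus exists and lies in $[0,1]$.

\smallskip\noindent\textbf{2.}
Theorem \ref{corr} with $w'=w$, followed by \eqref{disc}, gives
\[
\cG_t(B,P)\,\cG_t(0,0)\ge\cG_t(B,0)\,\cG_t(0,P).
\]
The same two limits turn this into \eqref{flat}. Dividing \eqref{flat} by $P^2$ and letting $P\to0$, we obtain $1/m(\alpha,B)\le1/m(\alpha,0)$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
\begin{proof}
Let $V=-Z/|x|$ and write $G_t=G_t(\alpha,Z,B)$. Suppose that $0<\alpha\le\alpha'$ and $0\le Z\le Z'$. By the end of Subsection 3.1, the discretizations for $(\alpha,Z)$ and $(\alpha',Z')$ have the same functionals $\ell_e$, and their weights satisfy $w\le w'$. Theorem \ref{corr} with $P=0$, followed by \eqref{disc}, gives
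\[
G_t(\alpha',Z',B)\,G_t(\alpha,Z,0)\ge G_t(\alpha,Z,B)\,G_t(\alpha',Z',0).
\]
By Theorem \ref{detect} and Lemma \ref{cut}, it follows that
\begin{equation}\label{dmono}
\delta(\alpha',Z',B)\le\delta(\alpha,Z,B).
\end{equation}
The continuity in $\alpha$ from Lemma \ref{cut} extends \eqref{dmono} to $\alpha=0$.

It remains to deduce \eqref{bind}. From the definitions and \eqref{dmono},
\[
E_{\rm bind}(\alpha,Z,B)-E_{\rm bind}(\alpha,Z,0)=\delta(\alpha,0,B)-\delta(\alpha,Z,B)\ge0 .
\]
Theorem \ref{T1} gives $\delta\ge0$, and \eqref{dmono} gives $\delta(\alpha,Z,B)\le\delta(0,0,B)=B$. Finally, let $Z>0$. We test the operator with $\alpha=0$, in the symmetric gauge, on the normalized hydrogen ground state $\psi\propto e^{-Z|x|/2}$. This yields
\[
\delta(\alpha,Z,B)\le\delta(0,Z,B)\le\frac{B^2}4\int_{\R^3}(x_1^2+x_2^2)\,\psi^2\,dx=\frac{2B^2}{Z^2}.\qedhere
\]
\end{proof}

\appendix
\section{Appendix: Removal of the Cutoff}
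Here we define the Hamiltonians as quadratic forms and justify the limit $\eps\to0$. We use the commutator method of Lieb and Yamazaki \cite{LY}. In this appendix $H$ denotes either \eqref{H} or \eqref{HP}, and $H_\eps$ is its cutoff version. In the case \eqref{HP} we set $D_3=P-P_f$ and $x_3=0$. Let
\[
T=D_1^2+D_2^2+D_3^2+N+1 .
\]

\begin{lem}\label{cut}
Let $V$ satisfy \eqref{V}, and let $\alpha$ range over a bounded set. There are constants $C,\eps_0>0$, independent of $\alpha$, $B$ and $P$, such that for $0<\eps\le\eps_0$,
\begin{equation}\label{forms}
\pm(H-H_\eps)\le C\eps^{1/4}T,\qquad \tfrac12T-C\le H\le CT .
\end{equation}
Consequently, $\inf\spec H_\eps\to\inf\spec H$ as $\eps\to0$. Moreover, $\inf\spec H$ is continuous in $\alpha\ge0$ and is at least $\frac12B-C$.
\end{lem}

\begin{proof}
Write $f_x(k)=e^{-ik\cdot x}f(k)$. For $f\in L^2$ we have the standard bound
\begin{equation}\label{A1}
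|\langle\Psi,\varphi(f_x)\Psi\rangle|\le2\|f\|_2\,\|N^{1/2}\Psi\|\,\|\Psi\| .
\end{equation}
For both Hamiltonians, $[D_j,a^*(f_x)]=-a^*(k_jf_x)$. Setting $f^j=k_jf/|k|^2$, we thus have
\[
a^*(f_x)=-\sum_{j=1}^3\big[D_j,a^*(f^j_x)\big].
\]
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{A2}
|\langle\Psi,\varphi(f_x)\Psi\rangle|\le4\big\|f/|k|\big\|_2\,\|D\Psi\|\,\|(N+1)^{1/2}\Psi\|
\le2\big\|f/|k|\big\|_2\,\langle\Psi,T\Psi\rangle .
\end{equation}
This extends $\varphi(f_x)$, as a form on the form domain of $T$, to all $f$ with $f/|k|\in L^2$. The interaction in $H$ is defined through the splitting $v_0=v_0^\eps+(v_0-v_0^\eps)$.

By scaling,
\[
\big\|(v_0-v_0^\eps)/|k|\big\|_2=C\eps^{1/4},\qquad\big\||x|^{-1}-W_\eps\big\|_{L^{3/2}(\R^3)}=C\eps^{1/2}.
\]
The first identity and \eqref{A2} control the phonon part of $H-H_\eps$. The second identity controls the Coulomb part, by the H\"older and Sobolev inequalities and the diamagnetic inequality $|\nabla\|\Psi(x)\|_\cF|\le\|D\Psi(x)\|_\cF$. This proves the first bound in \eqref{forms}.

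Fix $\eps_0$ so small that the constant in this bound is at most $\frac14$. The cutoff potential is bounded, so \eqref{A1} gives $\frac34T-C\le H_{\eps_0}\le CT$. The second bound in \eqref{forms} follows. In particular, $H$ is a closed semibounded form.

Combining the two bounds gives $\pm(H-H_\eps)\le C\eps^{1/4}(H+C)$, which implies the convergence of the ground state energies. In the same way, $\pm\varphi(v_x)\le CT\le C(H+C)$ implies continuity in $\alpha$. The last assertion follows from \eqref{forms} and $D_1^2+D_2^2\ge B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS1} J. Avron, I. Herbst and B. Simon, {\em Schr\"odinger operators with magnetic fields. I. General interactions}, Duke Math. J. {\bf 45} (1978), 847--883.

\bibitem{AHS3} J. Avron, I. Herbst and B. Simon, {\em Schr\"odinger operators with magnetic fields. III. Atoms in homogeneous magnetic field}, Comm. Math. Phys. {\bf 79} (1981), 529--572.

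\bibitem{BMSV} R. Bazaes, C. Mukherjee, M. Sellke and S. R. S. Varadhan, {\em Effective mass of the Fr\"ohlich polaron and the Landau--Pekar--Spohn conjecture}, arXiv:2307.13058.

\bibitem{Er} L. Erd\H{o}s, {\em Dia- and paramagnetism for nonhomogeneous magnetic fields}, J. Math. Phys. {\bf 38} (1997), 1289--1317.

\bibitem{Fe} R. P. Feynman, {\em Slow electrons in a polar crystal}, Phys. Rev. {\bf 97} (1955), 660--665.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, {\em Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. {\bf 22} (1971), 89--103.

\bibitem{FH} S. Fournais and B. Helffer, {\em Strong diamagnetism for general domains and applications}, Ann. Inst. Fourier {\bf 57} (2007), 2389--2400.

\bibitem{FPS} S. Fournais and M. Persson Sundqvist, {\em Lack of diamagnetism and the Little--Parks effect}, Comm. Math. Phys. {\bf 337} (2015), 191--224.

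\bibitem{FG} R. L. Frank and L. Geisinger, {\em The ground state energy of a polaron in a strong magnetic field}, Comm. Math. Phys. {\bf 338} (2015), 1--29.

\bibitem{Fr} H. Fr\"ohlich, {\em Electrons in lattice fields}, Adv. Phys. {\bf 3} (1954), 325--361.

\bibitem{GL1} B. Gerlach and H. L\"owen, {\em Proof of the nonexistence of formal phase transitions in polaron systems, exposed to a homogeneous magnetic field}, Phys. Scripta {\bf 37} (1988), 925--929.

\bibitem{GL2} B. Gerlach and H. L\"owen, {\em Analytical properties of polaron systems or: Do polaronic phase transitions exist or not?}, Rev. Mod. Phys. {\bf 63} (1991), 63--90.

\bibitem{Gh} R. Ghanta, {\em Ground state of the polaron hydrogenic atom in a strong magnetic field}, J. Math. Phys. {\bf 62} (2021), 031901.

\bibitem{GW} M. Griesemer and D. Wellig, {\em The strong-coupling polaron in electromagnetic fields}, arXiv:1304.2056.

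\bibitem{GWY} Y. Guo, S. Wu and C. Yao, {\em Qualitative properties of ground states for the stationary magnetopolaron with a weak magnetic field}, arXiv:2608.27071.

\bibitem{La} D. M. Larsen, Phys. Rev. B {\bf 32} (1985), 2657.

\bibitem{LS} C. L\'ena and M. Sundqvist, {\em Monotonicity and the de Gennes bound for the magnetic Neumann Laplacian in the disk}, arXiv:2609.08774.

\bibitem{LRW} H. Leschke, R. Ruder and S. Warzel, {\em Simple diamagnetic monotonicities for Schr\"odinger operators with inhomogeneous magnetic fields of constant direction}, J. Phys. A {\bf 35} (2002), 5701--5709.

\bibitem{LY} E. H. Lieb and K. Yamazaki, {\em Ground-state energy and effective mass of the polaron}, Phys. Rev. {\bf 111} (1958), 728--733.

\bibitem{Mi} T. Miyao, {\em Nondegeneracy of ground states in nonrelativistic quantum field theory}, J. Operator Theory {\bf 64} (2010), 207--241.

\bibitem{MV} C. Mukherjee and S. R. S. Varadhan, {\em Identification of the polaron measure I: Fixed coupling regime and the central limit theorem for large times}, Comm. Pure Appl. Math. {\bf 73} (2020), 350--383.

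\bibitem{PD} F. M. Peeters and J. T. Devreese, {\em Statistical properties of polarons in a magnetic field. I, II}, Phys. Rev. B {\bf 25} (1982), 7281 and 7302.

\bibitem{P} S. Polzer, {\em Renewal approach for the energy--momentum relation of the Fr\"ohlich polaron}, Lett. Math. Phys. {\bf 113} (2023), 90.

\bibitem{S76} B. Simon, {\em Universal diamagnetism of spinless Bose systems}, Phys. Rev. Lett. {\bf 36} (1976), 1083--1084.

\bibitem{S79} B. Simon, Functional Integration and Quantum Physics, Academic Press, New York, 1979.

\bibitem{WZ} S. Wu and H. Zhang, {\em Axial symmetry and strong-field behavior of magnetopolaron ground states}, arXiv:2610.11936.

\end{thebibliography}
\end{document}
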